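\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathbb E}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{On the sum of two narrow operators in\\ rearrangement invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the pairs $E,F$ of separable rearrangement invariant spaces for which the sum of two narrow operators from $E$ to $F$ is always narrow. This happens if and only if every operator from $E$ to $F$ which factors through a space with an unconditional basis is narrow, and there are exactly three obstructions. In particular, narrow operators on a separable Orlicz or Lorentz space $E$ form a linear space unless $E$ has an unconditional basis, or $E\subseteq L_2$ and $E$ contains a copy of $\ell_2$. So the sum theorem for $L_1$ holds on $L\log L$, and even on some reflexive spaces. We also prove that sums of narrow operators from $E$ to all order continuous Banach lattices are narrow if and only if $E\not\subseteq L\log^{1/2}L$.
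\end{abstract}

\section{Introduction}

Narrow operators on function spaces go back to the memoir of A.~Plichko and M.~Popov \cite{PP}, and their theory is presented in the book \cite{PR}. They generalize compact operators, but unlike compact operators they need not form a linear space. To decide when they do has been one of the main questions of the theory.

The basic positive result says that the sum of two narrow operators on $L_1$ is narrow (see \cite{PP,KP,Ro}). Its extensions put additional assumptions on the operators. O.~Maslyuchenko, V.~Mykhaylyuk and M.~Popov \cite{MMP} proved the sum theorem for regular operators between order continuous Banach lattices. V.~Mykhaylyuk \cite{M} proved it for an arbitrary K\"othe domain and a locally convex range when one of the two narrow summands is compact.

On the negative side, every operator on a rearrangement invariant (r.i.) space with an unconditional basis is a sum of two narrow operators \cite{PP}. The inclusion of one r.i.\ space into a sufficiently large other one is such a sum as well \cite{AHPSZ}. On every K\"othe Banach space on $[0,1]$, including $L_1$, there are two narrow operators into some Banach space whose sum is not narrow \cite{MP}. M.~Popov, E.~Semenov and D.~Vatsek \cite{PSV} studied how far such examples are tied to unconditional bases, and gave examples on K\"othe spaces without an unconditional basis. To our knowledge, $L_1$ has remained the only r.i.\ space on which the sum theorem is known to hold. This leaves the following problem.

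\begin{problem}\label{prob:main}
On which r.i.\ spaces is the sum of two narrow operators narrow? More generally, for which r.i.\ spaces $E$ and $F$ do the narrow operators from $E$ to $F$ form a linear space?
\end{problem}

We solve the first part for all r.i.\ spaces and the second for all separable ones, with no assumptions on the operators. We prove (Theorem \ref{th:main}) that two narrow operators from $E$ to $F$ with a non-narrow sum exist if and only if one of the following conditions holds.
\begin{itemize}
\item[(A)] The randomized martingale transform $R$, defined in (\ref{eq:R}), is bounded from $E$ to $F$.
\item[(B)] $E\subseteq L_2$, and $F$ contains an isomorphic copy of $\ell_2$.
\item[(C)] Some non-narrow operator maps $E$ into the closed linear span of a disjoint sequence in $F$.
\end{itemize}
Each of them gives a non-narrow operator which factors through a space with an unconditional basis. So such operators are the only source of non-narrow sums. If all three conditions fail, narrowness is equivalent to a condition on the images of the Haar functions which is obviously additive.

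For $E=F$, condition (A) can be replaced by the existence of an unconditional basis in $E$. Condition (C) is redundant for Orlicz and Lorentz spaces, and there the answer is explicit. For instance, the sum theorem holds on $L\log^\alpha L$ for all $\alpha>0$, and it holds on the separable part of $\exp L^q$ exactly when $q>2$. In general none of the three conditions can be dropped.

We also find the r.i.\ spaces for which the assumptions in \cite{MMP} and \cite{M} are superfluous. Regularity is superfluous for all order continuous ranges exactly when the separable r.i.\ domain is not contained in $L\log^{1/2}L$ (Theorem \ref{th:lattice}). Compactness is superfluous for all K\"othe domains, including $L_\infty$, exactly when the r.i.\ range contains no copy of $\ell_2$ (Theorem \ref{th:range}).

Our main tool is a random measure obtained from the squares of the images of the Haar functions. It is modelled on the work of W.~Johnson, B.~Maurey, G.~Schechtman and L.~Tzafriri \cite{JMST} and N.~Kalton \cite{K} on isomorphic embeddings of r.i.\ spaces, where a similar alternative of three cases occurs. For $L_1$, criteria of this kind are due to P.~Enflo and T.~Starbird \cite{ES} and H.~Rosenthal \cite{Ro}. The use of stopping times to produce signs comes from \cite{KS,KKW,MPRS}. The main new step is that an atom of this measure for a single narrow operator forces the boundedness of $R$.

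\section{Preliminaries}

Scalars are real, operators are linear and continuous, and $\LL(X,Y)$ is the space of operators from $X$ to $Y$. We follow \cite{LT} for r.i.\ spaces on $[0,1]$, so that $\|f\|_1\le\|f\|_E\le\|f\|_\infty$. \emph{Unless otherwise stated, $E$ and $F$ are separable r.i.\ spaces.} The norm of such a space is absolutely continuous, and $E^*\subseteq L_1$. Every operator which is a contraction on $L_1$ and on $L_\infty$ is a contraction on $E$ \cite[Theorem 2.a.10]{LT}. We write $f^*$ for the decreasing rearrangement of $|f|$. The space $L\log^\alpha L$ consists of all $f$ with $\int_0^1f^*(t)\log^\alpha(e/t)\,dt<\infty$.

By means of the Rademacher functions $r_0,r_1,\dots$ we identify $[0,1]$ and its Lebesgue measure $\mu$ with the compact group $\Delta=\{-1,1\}^{\{0,1,\dots\}}$ and its Haar measure. The family $\D_n$ of dyadic intervals of length $2^{-n}$ becomes a partition of $\Delta$ into clopen sets. For $I\in\D_n$ the Haar function $h_I=\1_Ir_n$ is said to be of \emph{level} $n$. A \emph{step function} is a linear combination of $\1$ and the $h_I$. Step functions are dense in $E$. Each of them is a finite sum $f=\int f\,d\mu+\sum_nd_nf$, where $d_nf=v_n(r_0,\dots,r_{n-1})\,r_n$. Put
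\begin{equation}\label{eq:R}
Sf=\Bigl(\sum_n(d_nf)^2\Bigr)^{1/2},\qquad Rf(t,t')=\sum_nd_nf(t)\,r_n(t').
\end{equation}
We regard $F$ also as a space on $\Delta^2$. Condition (A) means that $\|Rf\|_F\le C\|f\|_E$ for all step functions $f$. We use Khintchine's inequality in the form $\|\sum a_nr_n\|_1\ge 2^{-1/2}\|a\|_2$. It gives $\|Sf\|_F\le\sqrt2\,\|Rf\|_F$.

A \emph{sign on a set} $A$ is a function $x$ with $x^2=\1_A$. It is \emph{of mean zero} if $\int x\,d\mu=0$. An operator $T$ on a K\"othe space is \emph{narrow} if $\inf\|Tx\|=0$ for each measurable set $A$, the infimum being taken over the mean zero signs $x$ on $A$.

Given a mean zero sign on $A'$ and a set $A$, we can change the sign on a set of measure at most $2\mu(A\triangle A')$ to get a mean zero sign on $A$. Also, a mean zero sign on a clopen set is a limit in measure of mean zero step signs on that set. Hence for operators on $E$ it is enough to consider clopen sets and step signs. In particular, \emph{an operator on $E$ which vanishes on all Haar functions of infinitely many levels is narrow.}

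A \emph{Haar system on a set} $A$ is a family $(g_I)$, indexed by the dyadic intervals, such that $g_\Delta$ is a mean zero sign on $A$, and $g_J$ is a mean zero sign on $\{g_I=\pm1\}$ whenever $J=\{h_I=\pm1\}$. We always construct such systems one function at a time, level after level.

\begin{lemma}\label{l:haar}
Let $Y$ be a Banach space, $T\in\LL(E,Y)$, $(g_I)$ be a Haar system on $A$, and let $z_I\in Y$ satisfy $\sum_I\|z_I-Tg_I\|/\mu(I)\le\varepsilon$. Then there is $V\in\LL(E,Y)$ with $V\1=0$ and $Vh_I=z_I$. For each mean zero sign $x$ on $\Delta$ there is a mean zero sign $x'$ on $A$ with $\|Vx-Tx'\|\le\varepsilon$.
\end{lemma}

\begin{proof}
The assignment $\1\mapsto\1_A$, $h_I\mapsto g_I$ defines a contraction $W$ of $E$ which sends mean zero signs on $\Delta$ to mean zero signs on $A$. Put
$$Vf=TW\Bigl(f-\int f\,d\mu\Bigr)+\sum_I\frac{1}{\mu(I)}\Bigl(\int fh_I\,d\mu\Bigr)(z_I-Tg_I)$$
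and $x'=Wx$.
\end{proof}

An operator $T$ from $E$ to a space of measurable functions on a probability space is called \emph{square-null} if
$$\sum_{I\in\D_n}(Th_I)^2\longrightarrow0\quad\text{in measure as }n\to\infty.$$
Since $(a+b)^2\le2a^2+2b^2$, square-null operators form a linear space.

\section{A property of narrow operators}

Let $B$ be a measurable set, $w_1,\dots,w_N$ be measurable functions with values in $[-1,1]$, and $\rho_1,\dots,\rho_N$ be independent mean zero signs on $\Delta$ or on $\Delta^2$. Consider the Riesz product operator
$$\Lambda y=\int_By(\omega)\prod_{i=1}^N\bigl(1+w_i(\omega)\rho_i\bigr)\,d\mu(\omega).$$
It is positive, it is a contraction on $L_1$, and its norm on $L_\infty$ is $\|\Lambda\1\|_\infty$. Therefore
\begin{equation}\label{eq:riesz}
\|\Lambda y\|_F\le\max\{1,\|\Lambda\1\|_\infty\}\,\|y\|_F.
\end{equation}

\begin{lemma}\label{l:riesz}
For $i=1,\dots,N$ let $(y_{i,l})_l$ be a weakly null sequence in $F$ with $\|y_{i,l}\|_1\ge a$ for all $l$. Then for all reals $b_i$
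$$\frac a2\Bigl\|\sum_{i=1}^Nb_ir_i\Bigr\|_F\le\sup_{l_1<\dots<l_N}\Bigl\|\sum_{i=1}^Nb_iy_{i,l_i}\Bigr\|_F.$$
\end{lemma}

\begin{proof}
The sequences are weakly null in $L_1$, hence uniformly integrable. Passing to a subsequence, assume that $|y_{i,l}|\to z_i$ weakly in $L_1$ and $\sgn y_{i,l}\to p_i$ weak$^*$ in $L_\infty$. The functions $w_{i,l}=(\sgn y_{i,l}-p_i)/2$ are weak$^*$ null, and $w_{i,l}y_{i,l}\to z_i/2$ weakly.

Form $\Lambda$ with $B=\Delta$, $w_i=w_{i,l_i}$ and $\rho_i=r_i$. Let $l_N\to\infty$, then $l_{N-1}\to\infty$, and so on. In this iterated limit $\Lambda\1\to\1$ and $\Lambda y_{i,l_i}\to\frac12(\int z_i\,d\mu)\,r_i$. Since $\int z_i\,d\mu\ge a$ and $(r_i)$ is $1$-unconditional in $F$, the lemma follows from (\ref{eq:riesz}).
\end{proof}

For $T\in\LL(E,F)$ we fix measurable representatives of the functions $Th_I$. Then $Tx(\omega)$ is defined at every point $\omega$ for every mean zero step function $x$. For a clopen set $A$ put
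$$q_n(\omega,A)=\sum_{I\in\D_n,\ I\subseteq A}Th_I(\omega)^2.$$
The symbol $\EE$ denotes the expectation with respect to auxiliary random choices, which always have finitely many outcomes.

\begin{lemma}\label{l:stop}
Let $A$ be a clopen set, and let $(\lambda_n)_{n\ge l}$ be a finite family of non-negative numbers with sum $1$. There is a linear combination $x$ of Haar functions of levels $\ge l$ such that $|x|\le3\cdot\1_A$ and
$$\|Tx\|_1\ge\frac38\int\Bigl(\sum_n\lambda_nq_n(\omega,A)\Bigr)^{1/2}d\mu(\omega).$$
\end{lemma}

\begin{proof}
Take independent symmetric random signs $\varepsilon_I$ and put
$$x=\sum_n\sqrt{\lambda_n}\sum_{I\in\D_n,\ I\subseteq A}\theta_I\varepsilon_Ih_I.$$
Here, for $I\in\D_n$, we let $\theta_I=1$ if the sum of the terms of levels $<n$ has modulus at most $2$ on $I$, and $\theta_I=0$ otherwise. Then $|x|\le3$, and $\theta_I$ depends only on the signs of lower levels. By Kolmogorov's maximal inequality, $\EE\theta_I\ge3/4$.

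Fix $\omega$ and put $v=\sum_n\lambda_nq_n(\omega,A)$. We have $Z:=Tx(\omega)=\sum c_I\theta_I\varepsilon_I$, where the $c_I$ are constants with $\sum c_I^2=v$. Thus $\EE Z^2\ge3v/4$. Adding one term at a time and expanding the fourth power, we get $\EE Z^4\le3v^2$. H\"older's inequality now gives $\EE|Z|\ge\frac38v^{1/2}$. Integrate in $\omega$ and choose a suitable outcome.
\end{proof}

\begin{prop}\label{pr:key}
If some narrow operator $T\in\LL(E,F)$ is not square-null, then {\rm(A)} or {\rm(B)} holds.
\end{prop}

\begin{proof}
\emph{Step 1. The limit measure.} For clopen $A$ put
$$\sigma_n(\omega,A)=\frac{q_n(\omega,A)}{1+q_n(\omega,\Delta)}\le\min\{1,q_n(\omega,A)\}\le q_n(\omega,A)^{1/2}.$$
There is $\kappa>0$ such that $\int\sigma_n(\omega,\Delta)\,d\mu\ge\kappa$ for infinitely many $n$. Enumerate the clopen sets as $(C_j)$. For these $n$, the elements $(2^{-j}\sigma_n(\cdot,C_j))_j$ form a bounded sequence in the Hilbert space $\ell_2(L_2)$. Apply weak compactness and Mazur's theorem, and pass to a subsequence converging a.e. We obtain finite convex combinations
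$$\tau_l=\sum_{n\ge l}\lambda_{l,n}\sigma_n$$
such that for a.e.\ $\omega$ the limit $\sigma(\omega,A)=\lim_l\tau_l(\omega,A)$ exists for all clopen $A$, and $\int\sigma(\omega,\Delta)\,d\mu\ge\kappa$.

The set function $\sigma(\omega,\cdot)$ is finitely additive, so it extends to a Borel measure on $\Delta$ of mass at most $1$. The largest mass of a point is the measurable function
$$a(\omega)=\lim_{m\to\infty}\max_{J\in\D_m}\sigma(\omega,J).$$

\emph{Step 2. If $a=0$ a.e., then {\rm(B)} holds.} Fix $N=2^p$. Each $J\in\D_m$ contains $N$ intervals of $\D_{m+p}$. Number them by $1,\dots,N$ uniformly at random, independently for different $J$. Let $A_i$ be the union of the intervals with number $i$. The random variable $\sigma(\omega,A_i)$ has mean $\sigma(\omega,\Delta)/N$ and variance at most
$$\sum_{J\in\D_m}\sigma(\omega,J)^2\le\max_{J\in\D_m}\sigma(\omega,J).$$
This tends to zero boundedly a.e.\ as $m\to\infty$. Moreover, $\int\sigma(\omega,\Delta)^{1/2}d\mu\ge\kappa$. Hence there is a partition of $\Delta$ into clopen sets $A_1,\dots,A_N$ of measure $1/N$ such that
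$$\int\sigma(\omega,A_i)^{1/2}d\mu>\frac{\kappa}{2\sqrt N}\qquad(i\le N).$$
The same inequality holds for $\tau_l$ when $l$ is large.

For such $l$, Lemma \ref{l:stop} gives functions $x_{i,l}$, spanned by Haar functions of levels $\ge l$, with $|x_{i,l}|\le3\cdot\1_{A_i}$ and $\|Tx_{i,l}\|_1\ge3\kappa/(16\sqrt N)$. As $l\to\infty$ they are weak$^*$ null in $L_\infty$, and hence weakly null in $E$. By Lemma \ref{l:riesz}, with $C=32\|T\|/\kappa$,
\begin{equation}\label{eq:diffuse}
\Bigl\|\frac1{\sqrt N}\sum_{i=1}^Nb_ir_i\Bigr\|_F\le C\Bigl\|\sum_{i=1}^Nb_i\1_{A_i}\Bigr\|_E .
\end{equation}
By Khintchine's inequality, $\|f\|_2\le\sqrt2\,C\|f\|_E$ for all step functions $f$. So $E\subseteq L_2$.

We finish with an argument of Rodin and Semenov \cite{RS}. Let $\gamma$ be a standard Gaussian variable. Taking $b_i=1$ in (\ref{eq:diffuse}) and using the central limit theorem, we get $\|\min\{\gamma^*,c\}\|_F\le C$ for every $c>0$. Let $f=\sum b_ir_i$ be a finite sum with $\|b\|_2=1$. Then $f$ is bounded and $f^*(t)\le\sqrt{2\log(2/t)}\le C_0(1+\gamma^*(t))$ with an absolute constant $C_0$. Hence $\|f\|_F\le C_0(1+C)$. Thus the Rademacher functions span a copy of $\ell_2$ in $F$.

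\emph{Step 3. If $a$ is not zero a.e., then {\rm(A)} holds.} Choose $\beta>0$ such that $B=\{a\ge2\beta\}$ has positive measure. For $\omega\in B$ let $\psi(\omega)$ be the lexicographically first of the finitely many points with $\sigma(\omega,\cdot)$-mass at least $2\beta$. The map $\psi:B\to\Delta$ is measurable, since the largest mass of a point of a given dyadic interval is a measurable function of $\omega$.

For $J\in\D_m$ and $n\ge m$, Khintchine's inequality gives $\int q_n(\omega,J)^{1/2}d\mu\le\sqrt2\,\|T\|\,\|\1_J\|_E$. Therefore
$$2\beta\,\mu(\psi^{-1}J)\le\int\sigma(\omega,J)\,d\mu\le\sqrt2\,\|T\|\,\|\1_J\|_E ,$$
and $\max_{J\in\D_m}\mu(\psi^{-1}J)\to0$ as $m\to\infty$.

Fix a non-zero function $f=\sum_{k<N}v_k(r_0,\dots,r_{k-1})\,r_k$. Choose $\varepsilon>0$ with $\varepsilon\sum_k\|v_k\|_\infty\le\|T\|\,\|f\|_E$. We construct a random copy of $f$ and a random Riesz product operator which, on average, recovers $Rf$ from the image of this copy.

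Choose $m_0$ so that
\begin{equation}\label{eq:small}
\mu(\psi^{-1}J)\le256^{-N}\qquad(J\in\D_{m_0}).
\end{equation}
Suppose that $k<N$ and $m_k$ is chosen. Let $J_k(\omega)$ be the interval of $\D_{m_k}$ containing $\psi(\omega)$. Choose $l_k\ge m_k$ so that
\begin{equation}\label{eq:atom}
\tau_{l_k}(\omega,J_k(\omega))\ge\beta
\end{equation}
for all $\omega\in B$ outside a set of measure at most $\mu(B)/(2N)$. Since $T$ is narrow, on each $J\in\D_{m_k}$ there is a mean zero step sign $Z_J$ with $\|TZ_J\|\le\varepsilon2^{-m_k}$. Choose $m_{k+1}$ greater than all $n$ with $\lambda_{l_k,n}>0$, and so large that these $Z_J$ are constant on the intervals of $\D_{m_{k+1}}$. After $N$ steps, (\ref{eq:atom}) holds for all $k<N$ on a set $B'\subseteq B$ with $\mu(B')\ge\mu(B)/2$.

To each $J\in\D_{m_k}$, $k<N$, we attach three random objects, all of them independent:
\begin{itemize}
\item the function $Y_J=\sum_{I\in\D_n,\,I\subseteq J}\varepsilon_Ih_I$, where the level $n$ is chosen with probability $\lambda_{l_k,n}$, and the $\varepsilon_I$ are independent symmetric signs;
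\item a number $\theta_J$, uniformly distributed on $\{0,1\}$;
\item a number $e_J$, uniformly distributed on $\{-1,1\}$.
\end{itemize}
Put
$$X_J=e_J\bigl(\theta_JY_J+(1-\theta_J)Z_J\bigr),\qquad X^{(k)}=\sum_{J\in\D_{m_k}}X_J.$$
For every outcome, $X^{(k)}$ is a sign on $\Delta$ which has mean zero on each interval of $\D_{m_k}$ and is constant on each interval of $\D_{m_{k+1}}$. So $X^{(0)},\dots,X^{(N-1)}$ have the same joint distribution on $\Delta$ as $r_0,\dots,r_{N-1}$.

Let $v_J$ be the constant value of $v_k(X^{(0)},\dots,X^{(k-1)})$ on $J\in\D_{m_k}$. Then $\tilde f=\sum_k\sum_{J\in\D_{m_k}}v_JX_J$ has the same distribution as $f$. Put
$$y=\sum_{k<N}\sum_{J\in\D_{m_k}}v_Je_J\theta_J\,TY_J.$$
We have $\|y-T\tilde f\|_F\le\varepsilon\sum_k\|v_k\|_\infty$. Hence, for every outcome,
\begin{equation}\label{eq:y}
\|y\|_F\le2\|T\|\,\|f\|_E.
\end{equation}

For $\omega\in B'$ and $J=J_k(\omega)$ define
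$$\xi_k=X_J(\psi(\omega)),\qquad \zeta_k=Y_J(\psi(\omega))\cdot TY_J(\omega).$$
Khintchine's inequality and (\ref{eq:atom}) give
$$\EE|\zeta_k|\ge2^{-1/2}\sum_n\lambda_{l_k,n}\,q_n(\omega,J)^{1/2}\ge2^{-1/2}\tau_{l_k}(\omega,J)\ge\beta/2.$$
Therefore
$$w_k=\frac{\beta}{2\,\EE|\zeta_k|}\,(2\theta_J-1)\sgn\zeta_k$$
takes values in $[-1,1]$. Since $\theta_J$ and $\zeta_k$ are independent,
\begin{equation}\label{eq:moments}
\EE w_k=0,\qquad\EE(\theta_J\zeta_kw_k)=\beta/4.
\end{equation}
Owing to the factor $e_J$, the variable $\xi_k$ is a symmetric sign independent of $(\theta_J,Y_J)$. Also $e_J\theta_J\,TY_J(\omega)=\xi_k\theta_J\zeta_k$.

Consider the random operator $\Lambda z=\int_{B'}z(\omega)\,\Pi(\omega)\,d\mu(\omega)$, where $\Pi(\omega)$ is the following function of $(t,t')\in\Delta^2$:
$$\Pi(\omega)=\prod_{k<N}\bigl(1+\xi_k(\omega)r_k(t)\bigr)\bigl(1+w_k(\omega)r_k(t')\bigr).$$
We compute $\EE\,y(\omega)\Pi(\omega)$ for a fixed $\omega\in B'$. The product $\Pi(\omega)$ depends only on the objects attached to $J_0(\omega),\dots,J_{N-1}(\omega)$. For $J\in\D_{m_k}$, the number $v_J$ depends only on the objects attached at earlier steps. So the terms of $y$ with $J\ne J_k(\omega)$ contribute zero, as one sees by averaging over $e_J$. The term with $J=J_k(\omega)$ equals
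$$v_k(\xi_0,\dots,\xi_{k-1})\,\xi_k\cdot\theta_J\zeta_k.$$
The $N$ signs $\xi_j$ and the $N$ pairs $(\theta_{J_j(\omega)},\zeta_j)$ are all independent. Averaging the first factor against $\prod_j(1+\xi_jr_j(t))$ gives $d_kf(t)$. By (\ref{eq:moments}), averaging the second factor against $\prod_j(1+w_jr_j(t'))$ gives $\EE(\theta_J\zeta_k)+\frac\beta4r_k(t')$. Integrating over $B'$, we obtain
$$(\EE\Lambda y)(t,t')=u(t)+\frac\beta4\,\mu(B')\,Rf(t,t')$$
for some step function $u$. The map $t'\mapsto-t'$ preserves the measure and changes $Rf$ into $-Rf$. Hence
\begin{equation}\label{eq:lower}
\frac\beta4\,\mu(B')\,\|Rf\|_F\le\|\EE\Lambda y\|_F\le\EE\|\Lambda y\|_F.
\end{equation}

It remains to estimate $\Lambda\1$. For fixed $(t,t')$ we have $0\le\Pi(\omega)\le4^N$ and $\EE\Pi(\omega)=1$. The integrals of $\Pi$ over the sets $B'\cap\psi^{-1}J$, $J\in\D_{m_0}$, are independent, because each depends only on the objects attached to subintervals of $J$. By (\ref{eq:small}), the random variable $\Lambda\1(t,t')$ has mean $\mu(B')\le1$ and variance at most
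$$16^N\sum_{J\in\D_{m_0}}\mu(\psi^{-1}J)^2\le16^{-N}.$$
The function $\Lambda\1$ is determined by its values at $4^N$ fixed points. Therefore $\EE\max\{1,\|\Lambda\1\|_\infty\}\le1+4^N\cdot4^{-N}=2$. Combining this with (\ref{eq:riesz}), (\ref{eq:y}) and (\ref{eq:lower}), we get
$$\|Rf\|_F\le\frac{32\,\|T\|}{\beta\,\mu(B)}\,\|f\|_E.$$
The constant does not depend on $f$, and $R\1=0$. So (A) holds.
\end{proof}

\section{Non-narrow operators and unconditional bases}

We call $V\in\LL(E,Y)$ a \emph{model operator} if it has the following three properties:
\begin{itemize}
\item $V\1=0$;
\item $\|\sum a_IVh_I\|\le\|\sum b_IVh_I\|$ for all finite sums with $|a_I|\le|b_I|$;
\item $\|Vx\|\ge\delta$ for some $\delta>0$ and all mean zero signs $x$ on $\Delta$.
\end{itemize}

If (A) holds, then $R$ is a model operator. Indeed, the distribution of $\sum a_IRh_I$ does not depend on the signs of the $a_I$. For a mean zero step sign $x$ on $\Delta$ we have $\|Rx\|_2=1$, while $\|Rx\|_4$ is bounded by an absolute constant by the inequalities of Khintchine and Paley. So $\|Rx\|_1$ is bounded away from zero.

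The next lemma is standard (compare \cite{KKW} and \cite[Proposition 3.1]{MPRS}).

\begin{lemma}\label{l:block}
Let $Y$ have an unconditional basis, $T\in\LL(E,Y)$, $U\in\LL(Y,Z)$, and suppose that $UT$ is not narrow. Then there is $V\in\LL(E,Y)$ such that $V\1=0$, the vectors $Vh_I$ are successive blocks of the basis, and $UV$ is bounded away from zero on the mean zero signs on $\Delta$. Moreover, $UV$ is a sum of two narrow operators.
\end{lemma}

\begin{proof}
Choose a set $A$ such that $UT$ is bounded away from zero on the mean zero signs on $A$. By Lyapunov's convexity theorem, every set carries a mean zero sign whose image under $T$ has a prescribed finite set of coordinates equal to zero. So we can construct a Haar system $(g_I)$ on $A$ and successive finite blocks $z_I$ with $\sum\|z_I-Tg_I\|/\mu(I)$ as small as we wish. Lemma \ref{l:haar} gives $V$.

Let $P$ be the coordinate projection onto the union of the supports of the $z_I$ of even levels. Then $UPV$ vanishes on the Haar functions of odd levels, and $UV-UPV$ vanishes on those of even levels. So both operators are narrow.
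\end{proof}

In particular, (C) holds if and only if there is a model operator $V\in\LL(E,F)$ for which the functions $Vh_I$ are disjoint.

\begin{prop}\label{pr:disj}
Let $Z$ be an order continuous Banach function space on a probability space $(\Omega,\nu)$ with $L_\infty(\nu)\subseteq Z\subseteq L_1(\nu)$. If some square-null operator $T\in\LL(E,Z)$ is not narrow, then there is a model operator $V\in\LL(E,Z)$ for which the functions $Vh_I$ are disjoint.
\end{prop}

\begin{proof}
Let $B$ be a union of intervals of $\D_n$. For $x=\sum_{I\in\D_n,\,I\subseteq B}\varepsilon_Ih_I$ with random signs we have
$$\EE\int\min\{1,(Tx)^2\}\,d\nu\le\int\min\Bigl\{1,\sum_{I\in\D_n}(Th_I)^2\Bigr\}\,d\nu.$$
The right-hand side tends to zero as $n\to\infty$. So every clopen set carries mean zero signs whose images are arbitrarily small in measure. By the approximation described in Section 2, so does every measurable set.

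Let $\|Tx\|\ge2\delta>0$ for all mean zero signs $x$ on $A$. Enumerate the dyadic intervals level by level as $I_1,I_2,\dots$. Choose $\varepsilon_j>0$ with $(1+\|\1\|_Z)\sum_j\varepsilon_j/\mu(I_j)\le\delta$. Construct a Haar system on $A$ so that, for $y_j=Tg_{I_j}$ and $C_j=\{|y_j|>\varepsilon_j\}$,
$$\|y_i\1_{C_j}\|_Z\le2^{-j}\varepsilon_i\qquad(i<j).$$
This is possible because the norm is absolutely continuous and $\nu(C_j)$ can be made arbitrarily small. The restrictions $z_j$ of $y_j$ to $C_j\setminus\bigcup_{k>j}C_k$ are disjoint, and $\|y_j-z_j\|\le(1+\|\1\|_Z)\,\varepsilon_j$. Now apply Lemma \ref{l:haar}.
\end{proof}

For $s\in\Delta$ put $f_s(t)=f(st)$. If $f$ has Haar coefficients $a_I$, then $f_s$ has Haar coefficients $\pm a_{sI}$. For $I\in\D_n$ and a uniformly distributed $s$, the interval $sI$ is uniformly distributed over $\D_n$.

\begin{prop}\label{pr:model}
Let $V\in\LL(E,Y)$ be a model operator. Then:
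\begin{enumerate}
\item there are $K,\eta>0$ such that $\|V\sum a_nr_n\|\ge\|a\|_2/K$ for all finite sums with $\|a\|_\infty\le\eta\|a\|_2$;
\item some block sequence of $(Vh_I)$ is equivalent to the unit vector basis of $\ell_2$;
\item $E\subseteq L\log^{1/2}L$.
\end{enumerate}
\end{prop}

\begin{proof}
1. We follow \cite{KS,MPRS}. Choose $\varepsilon\in(0,1)$ so that $\|V\|(\varepsilon+\|\1_C\|_E)\le\delta/2$ whenever $\mu(C)\le4\varepsilon^2$. Let $\|a\|_2=1/\varepsilon$ and $\|a\|_\infty\le\varepsilon$. Let $w$ be the sum $\sum a_nr_n$, stopped when its modulus first becomes at least $1$, and let $C$ be the set where this never happens. Then $|w|\le1+\varepsilon$ and $\mu(C)\,\varepsilon^{-2}\le\|w\|_2^2\le4$.

Define $x=\sgn w$ where $w\ne0$, and $x=r_0$ elsewhere. This sign is odd under $t\mapsto-t$, so it has mean zero. Also $|x-w|\le\varepsilon+\1_C$. The function $w$ is obtained from $\sum a_nr_n$ by deleting some Haar coefficients. Hence $\|V\sum a_nr_n\|\ge\|Vw\|\ge\delta/2$. We may take $\eta=\varepsilon^2$ and $K=2/(\delta\varepsilon)$.

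2. Let $f$ be a step function with Haar coefficients $a_I$. For every $s$ we have $\|\sum|a_{sI}|Vh_I\|\le\|V\|\,\|f\|_E$. Averaging over $s$ gives $\|\sum_n\|d_nf\|_1Vr_n\|\le\|V\|\,\|f\|_E$. Consequently,
\begin{equation}\label{eq:proj}
\Bigl\|\sum_n\Bigl(\int fr_n\,d\mu\Bigr)Vr_n\Bigr\|\le\|V\|\,\|f\|_E.
\end{equation}
By Khintchine's inequality and duality, for each finitely supported $a$ there is a step function $f$ with $\int fr_n\,d\mu=a_n$ for all $n$ and $\|f\|_\infty\le\sqrt2\,\|a\|_2$. Thus $\|V\sum a_nr_n\|\le\sqrt2\,\|V\|\,\|a\|_2$. Fix $N\ge\eta^{-2}$. By this estimate and part 1, the vectors $N^{-1/2}\sum_{jN\le n<(j+1)N}Vr_n$, $j\ge0$, are equivalent to the basis of $\ell_2$.

3. Let $N\ge\eta^{-2}$, $b=N^{-1/2}\sum_{n<N}r_n$ and $f\in E$. Apply (\ref{eq:proj}) to the conditional expectation of $f$ with respect to $b$. By symmetry, its Rademacher coefficients equal $N^{-1/2}\int fb\,d\mu$ for $n<N$, and they vanish for $n\ge N$. By part 1, $|\int fb\,d\mu|\le K\|V\|\,\|f\|_E$.

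Rearrangement invariance gives $\int f^*b^*\le K\|V\|\,\|f\|_E$. By the central limit theorem and Fatou's lemma, $\int f^*\gamma^*<\infty$. It remains to recall that $\gamma^*(t)\sim\sqrt{2\log(1/t)}$ as $t\to0$.
\end{proof}

By a \emph{separable Orlicz space} we mean the closure of $L_\infty$ in the Orlicz space of a finite-valued Orlicz function $M$, with the Luxemburg norm. The \emph{Lorentz space} $L_{w,p}$ has the norm $(\int(f^*)^pw)^{1/p}$, where $1\le p<\infty$ and $w$ is positive, non-increasing and integrable.

\begin{prop}\label{pr:classical}
Condition {\rm(C)} fails if no disjoint sequence in $F$ is equivalent to the basis of $\ell_2$. It implies {\rm(B)} if $F$ is $2$-convex, or a Lorentz space, or a separable Orlicz space.
\end{prop}

\begin{proof}
Assume (C), and let $V$ be a model operator with $\|V\|=1$ and with disjoint $Vh_I$. By Proposition \ref{pr:model}, $F$ contains a disjoint sequence equivalent to the basis of $\ell_2$. So we only have to prove that $E\subseteq L_2$ in the three listed cases. Let $g\ge0$ be a step function with $\|g\|_E\le1$.

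Let $F$ be $2$-convex with constant $C$. For large $n$, the average of $(V(g_sr_n))^2$ over $s\in\Delta$ equals $\|g\|_2^2\,(Vr_n)^2$. Hence $\delta\|g\|_2\le\|g\|_2\|Vr_n\|\le C$, and $E\subseteq L_2$.

The space $L_{w,p}$ is $2$-convex for $p\ge2$. For $p<2$ condition (C) is impossible, because every normalized disjoint sequence in $L_{w,p}$ has a subsequence equivalent to the basis of $\ell_p$ \cite[Theorem 5.1]{FJT}.

Let $F$ be an Orlicz space. Take $K,\eta$ from Proposition \ref{pr:model}, let $N\ge\eta^{-2}$ and put $c=2K/\sqrt N$. The sum of any $N$ of the disjoint functions $cVr_n$ has norm at least $2$. Hence
$$\int M(c|Vr_n|)\,d\mu\ge\frac1N=\frac{c^2}{4K^2}$$
for all but finitely many $n$. Choose $m$ so that this holds for $n\ge m$ and $g$ is constant on the intervals of $\D_m$.

Let $x=c\sum_{n=m}^{m'}\1_{A_n}r_n$ be the random walk with step $c$, stopped when its modulus reaches $c\lfloor g/c\rfloor$. Each $A_n$ is a union of intervals of $\D_n$, and $|x|\le g$. For every $s\in\Delta$,
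$$1\ge\int M(|Vx_s|)\,d\mu=\sum_{n=m}^{m'}\ \sum_{I\in\D_n,\ I\subseteq sA_n}\int M(c|Vh_I|)\,d\mu .$$
Averaging over $s$ gives $1\ge\sum_n\mu(A_n)\,c^2/(4K^2)=\|x\|_2^2/(4K^2)$. As $m'\to\infty$, we have $|x|\to c\lfloor g/c\rfloor$ a.e. Letting then $N\to\infty$, we obtain $\|g\|_2\le2K$.
\end{proof}

\section{The sum of two narrow operators}

\begin{theorem}\label{th:main}
For separable r.i.\ spaces $E$ and $F$ on $[0,1]$ the following assertions are equivalent.
\begin{itemize}
\item[(i)] The sum of any two narrow operators from $E$ to $F$ is narrow.
\item[(ii)] Every operator from $E$ to $F$ which factors through a Banach space with an unconditional basis is narrow.
\item[(iii)] None of the conditions {\rm(A)}, {\rm(B)}, {\rm(C)} holds.
\item[(iv)] An operator $T\in\LL(E,F)$ is narrow if and only if $\sum_{I\in\D_n}(Th_I)^2\to0$ in measure.
\end{itemize}
\end{theorem}

\begin{proof}
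(i)$\Rightarrow$(ii) follows from Lemma \ref{l:block}.

(ii)$\Rightarrow$(iii). Each of the three conditions gives a non-narrow operator which factors through a space with an unconditional basis. For (A) it is the model operator $R$, whose range lies in the closed span of the unconditional sequence $(Rh_I)$. For (B) it is the inclusion of $E$ into $L_2$, followed by an isomorphic embedding of $L_2$ into $F$. For (C) it is the operator mentioned in the condition.

(iii)$\Rightarrow$(iv). Narrow operators are square-null by Proposition \ref{pr:key}. Square-null operators are narrow by Proposition \ref{pr:disj}.

(iv)$\Rightarrow$(i) holds because square-null operators form a linear space.
\end{proof}

Let $D_sf(t)=f(t/s)$ be the dilations, with $f$ extended by zero outside $[0,1]$. Recall \cite[Sections 2.b and 2.c]{LT} that $E$ has an unconditional basis if and only if its Boyd indices are non-trivial. The latter means that $\|D_s\|<s$ and $\|D_{1/s}\|<1$ for some $s>1$.

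\begin{theorem}\label{th:one}
Let $E$ be an arbitrary r.i.\ space on $[0,1]$. The sum of any two narrow operators on $E$ is narrow if and only if $E$ is separable, $E$ has no unconditional basis, and the pair $(E,E)$ satisfies neither {\rm(B)} nor {\rm(C)}.
\end{theorem}

\begin{proof}
A non-separable $E$ contains a copy of $\ell_\infty$ \cite[Proposition 1.a.7]{LT}, and hence a copy of every separable Banach space. By \cite{MP}, there are narrow operators from $L_1$ to some Banach space whose sum is not narrow. Their ranges span a separable space. Embedding it into $E$ and restricting the operators to $E$, we get two narrow operators on $E$ with a non-narrow sum.

Let $E$ be separable. If it has an unconditional basis, then the identity violates assertion (ii) of Theorem \ref{th:main}. So it remains to check the essentially known fact that (A) for the pair $(E,E)$ makes the Boyd indices non-trivial.

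By (A), $\|Sf\|\le C\|f\|$ for all step functions $f$. Let $g$ depend on $r_0,\dots,r_{m-1}$. Put $A_k=\{r_m=\dots=r_{m+k-1}=1\}$ and $A_0=\Delta$. For
$$f=2^ng\1_{A_n}=g+g\sum_{k<n}2^k\1_{A_k}r_{m+k}$$
we have $Sf\ge2^k|g|$ on $A_k\setminus A_{k+1}$ for $k<n$. Taking the conditional expectation with respect to $\D_m$, we get $\frac n2\|g\|\le C2^n\|D_{2^{-n}}g\|$. Thus $\|D_{2^n}\|\le2C\,2^n/n$.

Next put $B_k=\{r_{m+1}=r_{m+3}=\dots=r_{m+2k-1}=1\}$ and $B_0=\Delta$. For
$$f=g\sum_{k<n}\1_{B_k}r_{m+2k}(1-r_{m+2k+1})$$
we have $|f|\le2|g|$, and $Sf\ge\sqrt n\,|g|$ on $B_n$. Thus $\|D_{2^{-n}}\|\le2C/\sqrt n$. It remains to take $n$ large.
\end{proof}

Together with Proposition \ref{pr:classical}, this gives an explicit answer for the classical spaces.

\begin{cor}\label{cor:classical}
Let $E$ be a separable Orlicz space or a Lorentz space. There are two narrow operators on $E$ with a non-narrow sum if and only if either $E$ has an unconditional basis, or $E\subseteq L_2$ and $E$ contains a copy of $\ell_2$.
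\end{cor}

\begin{cor}\label{cor:L1}
The sum of any two narrow operators from $E$ to $L_1$ is narrow if and only if $E\not\subseteq L\log L$.
\end{cor}

\begin{proof}
For $F=L_1$, condition (C) fails and (B) implies $E\subseteq L\log L$. If $E\subseteq L\log L$, then (A) holds, because $\|Rf\|_1\le\|Sf\|_1\le C\|f\|_{L\log L}$ by the inequalities of Davis and Doob.

Conversely, let $f\ge0$ be a non-increasing step function on $[0,1]$. On $(2^{-k-1},2^{-k})$ the function $|d_kf|$ equals the difference of the means of $f$ over $(0,2^{-k})$ and over $(2^{-k-1},2^{-k})$. Hence
$$\|Sf\|_1+\|f\|_1\ge\frac12\sum_{k\ge0}\int_0^{2^{-k}}f\,dt\ge\frac12\int_0^1f(t)\log_2\frac1t\,dt.$$
So (A) implies $E\subseteq L\log L$.
\end{proof}

\begin{theorem}\label{th:lattice}
Let $E$ be a separable r.i.\ space. The sum of two narrow operators from $E$ to an order continuous Banach lattice is narrow, for all such operators and lattices, if and only if $E\not\subseteq L\log^{1/2}L$.
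\end{theorem}

\begin{proof}
Suppose that $E\not\subseteq L\log^{1/2}L$, and let $T_1,T_2$ be narrow operators from $E$ to an order continuous lattice. Their ranges lie in a separable closed sublattice $Z$. By \cite[Theorem 1.b.14]{LT}, we may represent $Z$ as in Proposition \ref{pr:disj}, with $L_1(\nu)$ separable. There is a lattice isometry of $L_1(\nu)$ into $L_1[0,1]$ which preserves distributions. So we may regard $T_1,T_2$ as narrow operators into $L_1[0,1]$.

The pair $(E,L_1)$ satisfies neither (A) nor (B), since each of them implies $E\subseteq L\log L$. By Proposition \ref{pr:key}, the operators $T_1$ and $T_2$ are square-null, and hence so is their sum. If $T_1+T_2:E\to Z$ were not narrow, Propositions \ref{pr:disj} and \ref{pr:model} would give $E\subseteq L\log^{1/2}L$.

Now suppose that $E\subseteq L\log^{1/2}L$. Let $Y$ be the completion of the space of mean zero step functions under the norm
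$$\|f\|_Y=\sup\Bigl\{\int fg\,d\mu:\ g\text{ is a mean zero step function},\ Sg\le1\Bigr\}.$$
The Haar functions form a $1$-unconditional basis of $Y$, so $Y$ is an order continuous lattice. If $g$ is as above, then $\int e^{\lambda g}d\mu\le e^{\lambda^2/2}$ for all real $\lambda$. This follows by conditioning level by level and using $\cosh u\le e^{u^2/2}$. Hence $g^*(t)\le\sqrt{2\log(2/t)}$, and $Tf=f-\int f\,d\mu$ defines an operator from $E$ to $Y$.

For a mean zero step sign $x$ on $\Delta$ put $g=\sum_n\1_{A_n}d_nx$, where $A_n=\{\sum_{k\le n}(d_kx)^2\le4\}$. Each $A_n$ is a union of intervals of $\D_n$. We have $Sg\le2$, and $g=x$ on $\{Sx\le2\}$. Since $\|Sx\|_2=1$,
$$\int xg\,d\mu=\int g^2d\mu\ge\mu\{Sx\le2\}\ge\frac34 .$$
So $\|Tx\|_Y\ge3/8$, and $T$ is not narrow. Lemma \ref{l:block} gives two narrow operators from $E$ to $Y$ with a non-narrow sum.
\end{proof}

In the last theorem the domain is a K\"othe F-space on a finite atomless measure space $(\Omega,\mu)$, as in \cite{M}. Its norm need not be absolutely continuous. We only use that it contains $L_\infty(\mu)$ and that the inclusion is continuous.

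\begin{theorem}\label{th:range}
Let $F$ be an arbitrary r.i.\ space on $[0,1]$. If $F$ contains no copy of $\ell_2$, then for every K\"othe F-space $X$ the sum of two narrow operators from $X$ to $F$ is narrow. If $F$ contains a copy of $\ell_2$, this fails for $X=L_\infty$.
\end{theorem}

\begin{proof}
For the second assertion, restrict to $L_\infty$ the projections of $L_2$ onto the spans of the Haar functions of even and of odd levels, and embed $L_2$ into $F$.

Let $F$ contain no copy of $\ell_2$. Then it contains no copy of $\ell_\infty$, so it is separable. By Proposition \ref{pr:model} there are no model operators with values in $F$. Therefore Theorem \ref{th:main} proves the first assertion when the domain is a separable r.i.\ space. It does so also for the range $F\oplus\mathbb R$, which embeds into $F$. We reduce the general case to this one.

We use the following facts \cite[Chapters I and VI]{DU}. Every operator from $L_\infty(\mu)$ to a separable space is weakly compact. A weakly compact operator on $C(K)$ is the integral with respect to a regular vector measure. This measure has a finite positive control measure $\lambda$ with the same null sets, and its semivariation on $B$ tends to zero as $\lambda(B)\to0$.

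Let $T_1,T_2\in\LL(X,F)$ be narrow, let $A$ be a set of positive measure, and let $\varepsilon>0$. Put $T=T_1+T_2$. On $L_\infty(A)$ consider the narrow operators
$$U_1x=\Bigl(T_1x,\int x\,d\mu\Bigr),\qquad U_2x=(T_2x,0).$$
It suffices to find signs $x$ on $A$, not necessarily of mean zero, with $\|(U_1+U_2)x\|$ arbitrarily small. Indeed, the existence of a control measure gives an $n$ such that among any $n$ disjoint subsets of $A$ there is a set $C$ with $\|T\1_C\|<\varepsilon$. Suppose that $\|Tx\|<\varepsilon$ and $0\le\int x\,d\mu=2\theta\le\mu(A)/n$. Then $\{x=1\}$ contains $n$ disjoint sets of measure $\theta$. For one of them, $x-2\cdot\1_C$ is a mean zero sign on $A$ whose image under $T$ has norm less than $3\varepsilon$.

Choose a countable algebra $\mathcal A$ of subsets of $A$, modulo null sets, with the following property. For $i=1,2$, every $B\in\mathcal A$ carries $\mathcal A$-measurable mean zero signs with arbitrarily small images under $U_i$. This algebra is atomless, so it is isomorphic to the algebra of clopen subsets of a Cantor set $K$. Thus $U_1,U_2$ induce weakly compact operators on $C(K)$. Let $m_1,m_2$ be their vector measures, and let $\lambda$ be a control probability measure for $(m_1,m_2)$.

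If $m_i(\{t\})\ne0$, then all signs on a small clopen neighborhood of $t$ have images of norm at least $\|m_i(\{t\})\|/2$. This contradicts the choice of $\mathcal A$. So $\lambda$ is atomless. Choose an increasing concave function $\varphi$ with $\varphi(0+)=0$ such that the semivariations of $m_1,m_2$ on each $B$ are at most $\varphi(\lambda(B))$. Then $U_1,U_2$ extend to the separable r.i.\ space on $(K,\lambda)$ with the norm $\int_0^\infty\varphi(\lambda\{|x|>u\})\,du$.

By approximation, each Borel subset of $K$ carries signs with arbitrarily small images under $U_i$. They can be taken of mean zero with respect to $\lambda$. To see this, split the set into $k$ parts of equal measure and take such a sign on each part. Add these signs with coefficients $\pm1$ so that the mean has modulus at most $1/k$, and correct the result on a set of measure at most $1/k$.

So the extensions of $U_1$ and $U_2$ are narrow, and therefore their sum is narrow. Approximating signs on $K$ by continuous signs, we obtain the required signs on $A$.
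\end{proof}

\section{Examples, a question}

The spaces $L\log^\alpha L$, $\alpha>0$, are Orlicz spaces with lower Boyd index $1$, and they are not contained in $L_2$. By Corollary \ref{cor:classical}, the sum of two narrow operators on any of them is narrow. Near $L_\infty$ there is a threshold.

\begin{example}
Let $q\ge1$, and let $E$ be the separable Orlicz space of $M(t)=e^{t^q}-1$. Narrow operators on $E$ form a linear space if and only if $q>2$.
\end{example}

\begin{proof}
We have $E\subseteq L_2$, and the upper Boyd index of $E$ is infinite. For $q\le2$ the Rademacher functions span a copy of $\ell_2$ in $E$. Let $q>2$, and suppose that $(y_l)$ in $E$ is equivalent to the basis of $\ell_2$.

If $\inf\|y_l\|_1>0$, Lemma \ref{l:riesz} shows that the functions $N^{-1/2}\sum_{i\le N}r_i$ are bounded in $E$. This is impossible, since $\int M(c|\gamma|)\,d\mu=\infty$ for every $c>0$.

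Otherwise the construction in Proposition \ref{pr:disj} gives a normalized disjoint sequence $(u_l)$ equivalent to the basis of $\ell_2$. Since $M(t/2)/M(t)\to0$ as $t\to\infty$, we have $\int M(|u_l|/2)\,d\mu\to0$. So a subsequence of $(u_l)$ has bounded partial sums, which is a contradiction. Now apply Corollary \ref{cor:classical}.
\end{proof}

The spaces $L_p$, $1<p<2$, satisfy (A) and neither of the other two conditions. The next example shows that (B) and (C) can also occur alone, and that the sum theorem does not require non-reflexivity.

\begin{example}
There are separable r.i.\ spaces $E_1,E_2,E_3$ without an unconditional basis such that:
\begin{enumerate}
\item the pair $(E_1,E_1)$ satisfies {\rm(B)} only;
\item the pair $(E_2,E_2)$ satisfies {\rm(C)} only;
\item $E_3$ is reflexive, and narrow operators on $E_3$ form a linear space.
\end{enumerate}
\end{example}

\begin{proof}
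Let $Y$ have a normalized $1$-unconditional basis $(e_j)_{j\ge1}$, let $0<\alpha<1$ and put $t_j=2^{-j^2}$. Let $E(Y,\alpha)$ be the completion of $L_\infty$ under the norm
$$\|f\|=\|f\|_1+\Bigl\|\sum_j\Bigl(t_j^{\alpha-1}\int_0^{t_j}f^*\,dt\Bigr)e_j\Bigr\|_Y .$$
After normalization this is a separable r.i.\ space. For $t_{j+1}\le t\le t_j$, its fundamental function $\varphi(t)=\|\1_{[0,t]}\|$ is equivalent to $t\,t_j^{\alpha-1}+t_{j+1}^\alpha$, uniformly in $j$. Hence $\varphi(t)=t^{\alpha+o(1)}$ as $t\to0$. So $L_q\subseteq E(Y,\alpha)\subseteq L_p$ for $p<1/\alpha<q$, and $E(Y,\alpha)\not\subseteq L_2$ for $\alpha>1/2$.

Moreover, $\limsup_j\varphi(st_j)/\varphi(t_j)$ is bounded independently of $s>1$. So the upper Boyd index is infinite and there is no unconditional basis. By the proof of Theorem \ref{th:one}, (A) fails.

Let $u_i=t_i^{-\alpha}\1_{B_i}$, where the sets $B_i$ are disjoint and $\mu(B_i)=t_i$. The numbers $c_{ij}=t_j^{\alpha-1}t_i^{-\alpha}\min\{t_i,t_j\}$ satisfy $c_{jj}=1$ and $\sum_{i\ne j}c_{ij}<\infty$, the sum being taken over all pairs. For $f=\sum a_iu_i$ and each $j$ we have
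$$|a_j|\le t_j^{\alpha-1}\int_0^{t_j}f^*\,dt\le|a_j|+\|a\|_\infty\sum_{i:\,i\ne j}c_{ij}.$$
Also $\sum\|u_i\|_1<\infty$. Thus $(u_i)$ is equivalent to $(e_i)$.

Note that $E(\ell_1,\alpha)=L_{w,1}$ with $w=1+\sum_jt_j^{\alpha-1}\1_{(0,t_j)}$. Put $E_1=E(\ell_1,1/3)$. It lies between $L_4$ and $L_2$, so (B) holds. It has no disjoint sequence equivalent to the basis of $\ell_2$, so (C) fails.

Put $E_2=E(Y,2/3)$, where $Y$ is $L_{4/3}$, renormed so that the Haar basis is $1$-unconditional. Then $E_2\not\subseteq L_2$, so (B) fails. The inclusion $E_2\subseteq L_{4/3}$, followed by the isomorphism of $L_{4/3}$ onto the closed span of $(u_i)$, is not narrow. So (C) holds.

Finally, let $E_3=L_{w,5/4}$, where $w$ corresponds to $\alpha=3/4$. This Lorentz space is reflexive, and its fundamental function is $\varphi^{4/5}=t^{3/5+o(1)}$. So it is not contained in $L_2$, and its upper Boyd index is infinite. Corollary \ref{cor:classical} applies.
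\end{proof}

Rearrangement invariance is used essentially in Section 3, while the first two assertions of Theorem \ref{th:main} make sense without it.

\begin{problem}
Let $X$ and $Y$ be K\"othe Banach spaces on $[0,1]$ with absolutely continuous norms. Suppose that every operator from $X$ to $Y$ which factors through a space with an unconditional basis is narrow. Is the sum of two narrow operators from $X$ to $Y$ narrow?
\end{problem}

\end{document}
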